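\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=1.2in, bottom=1.2in, left=1.2in, right=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

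\begin{document}

\begin{abstract}
We prove a moving lemma, with rational coefficients, for cycles on a Cohen-Macaulay isolated singularity that need not contain a field. It yields a short proof of the theorem of Brown-Miller-Thompson-Walker, conjectured by Dao-Kurano, that Hochster's pairing $\theta_R(M,N)$ over an isolated hypersurface singularity $R$ vanishes when $\dim M+\dim N\le \dim R$.
\end{abstract}

\title{Moving Cycles on Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a short proof of a vanishing theorem for Hochster's $\theta$ pairing, which was conjectured by Dao-Kurano (\cite{DK14} Conjecture 3.1 (2)) and proved by Brown-Miller-Thompson-Walker \cite{BMTW}. We deduce it from a moving lemma that is valid in mixed characteristic.

All rings are commutative and Noetherian, and all modules are finitely generated. A local ring $(R,\fm)$ is an \emph{isolated singularity} if its punctured spectrum $\Spec(R)\setminus\{\fm\}$ is regular. We write $G_0(R)$ for the Grothendieck group of $R$-modules, and a subscript $\Q$ indicates rational coefficients. For a finite set $T$ of indeterminates, set $R(T):=R[T]_{\fm R[T]}$.

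Chow's moving lemma concerns smooth varieties over a field. Kleiman \cite{Kle69} introduced another way to put cycles on a smooth projective variety in good position: up to complete intersections, a multiple of the cycle is a Chern class of a twisted syzygy bundle, and so it is represented by the locus where general sections of that bundle become dependent. In Section~\ref{moving}, we adapt this idea to a punctured spectrum, where it requires neither a twist nor a ground field:

\begin{introthm}\label{introthm1}
Let $R$ be a Cohen-Macaulay isolated singularity, $\fp$ a prime of $R$, and $N$ an $R$-module with $\dim R/\fp+\dim N\le \dim R$. There is an extension $R'=R(T)$ such that $[R'/\fp R']\in G_0(R')_\Q$ is a linear combination of classes $[R'/\fP]$, where each $\fP$ is a prime satisfying one of the following:
\begin{enumerate}
\item[(a)] $\dim R'/\fP<\dim R/\fp$;
\item[(b)] $\dim R'/\fP\le\dim R/\fp$, and $R'/\fP\otimes_R N$ has finite length over $R'$.
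\end{enumerate}
\end{introthm}

Section~\ref{DK} contains the application. Suppose $R=Q/(f)$ is an isolated singularity, where $Q$ is a regular local ring and $f$ is a non-zero non-unit. Minimal free resolutions over $R$ are eventually $2$-periodic \cite{Eis80}, and the modules $\Tor_i^R(M,N)$ have finite length for $i\gg0$.

\begin{defn}[Hochster \cite{Hoc81}]
The \emph{theta pairing} of $R$-modules $M$ and $N$ is
$$
\theta_R(M,N)=\len\Tor^R_{2i}(M,N)-\len\Tor^R_{2i+1}(M,N),\qquad i\gg0.
$$
\end{defn}

The long exact sequences of Tor are eventually periodic as well, so $\theta_R$ is additive on short exact sequences in each variable. In particular, $\theta_R(-,N)$ defines a linear functional on $G_0(R)_\Q$.

\begin{introthm}[Brown-Miller-Thompson-Walker \cite{BMTW}]\label{introthm2}
Suppose $(Q,\fm)$ is a regular local ring, $0\ne f\in\fm$, and $R=Q/(f)$ is an isolated singularity. Then $\theta_R(M,N)=0$ for all finitely generated $R$-modules $M,N$ with
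$$
\dim M+\dim N\le\dim R.
$$
\end{introthm}

Dao had earlier settled the case where $R$ is excellent and contains a field (\cite{Dao13} Theorem 3.5). He reduces to the local ring of a variety, uses Chow's moving lemma to separate the supports, and concludes by induction on dimension. The proof of the general case in \cite{BMTW} is of a different kind. It begins with Adams operations on bounded complexes with support, in the cyclic form developed in \cite{BMTWcyc}. It then constructs such operations on matrix factorizations, compares the two theories by means of dg-modules over a Koszul algebra, and determines their effect on Euler characteristics of $\Z/2$-graded complexes using Cartan-Eilenberg resolutions.

We return to Dao's plan, with Theorem~\ref{introthm1} in place of Chow's lemma and of the reduction to varieties. Apart from standard facts, the only result we quote is the existence of Gillet-Soul\'e's Adams operations on bounded complexes with support \cite{GS87}, stated as Theorem~\ref{GS} below. Thus we start from the classical form of the theory with which \cite{BMTW} starts, and we need none of its extension to matrix factorizations. (Nor do we recover that extension, which has its own interest.) The two known consequences of Theorem~\ref{GS} that we use, one of which is Serre's vanishing theorem, are proved here in a few lines each.

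Here is the argument in outline. We may take $M=R/\fp$, where $\fp$ has height $c\ge\dim N$. A high syzygy of $M$ is a vector bundle on the punctured spectrum, of rank $r$, say. Choose $r-c+1$ generic sections of it. They become dependent along a locus $D$ of codimension at least $c$, which meets $\supp N$ only at the closed point. Away from $D$, the class of $M$ is represented, modulo free modules, by the quotient bundle, whose rank is $c-1$. The vanishing of the $c$-th exterior power of this bundle forces $[M]$ to be a rational combination of classes of smaller dimension and classes supported on $D$. The functional $\theta_R(-,N)$ kills the former by induction, and on the latter it is an intersection multiplicity over $Q$, which is zero for dimension reasons.

\section{The moving lemma}\label{moving}

This section is devoted to Theorem~\ref{introthm1}. Every scheme we consider is an open subscheme of the spectrum of a local ring.

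\subsection{Adams operations on complexes with support}

For a closed subset $Z$ of a scheme $X$, let $K_0^Z(X)$ be the Grothendieck group of bounded complexes of vector bundles on $X$ that are exact off $Z$, with relations given by short exact sequences and quasi-isomorphisms. Tensor product gives pairings $\cup:K_0^Z(X)\times K_0^W(X)\to K_0^{Z\cap W}(X)$, and $K_0^X(X)$ is the usual ring $K_0(X)$.

\begin{thm}[Gillet-Soul\'e; \cite{GS87} Section 4, especially Proposition 4.12]\label{GS}
There are group endomorphisms $\psi^k$ of $K_0^Z(X)$, for all $k\ge1$, with the following properties.
\begin{enumerate}
\item $\psi^k(\alpha\cup\beta)=\psi^k(\alpha)\cup\psi^k(\beta)$.
\item If $g:X'\to X$ is a morphism with $g^{-1}(Z)\subseteq Z'$, then $g^*:K_0^Z(X)\to K_0^{Z'}(X')$ commutes with $\psi^k$.
\item If $a$ is a non-zero-divisor in a ring $A$, then $\psi^k$ multiplies the class of the Koszul complex $A\xrightarrow{a}A$ in $K_0^{V(a)}(\Spec A)$ by $k$.
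\item On $K_0(X)$, the $\psi^k$ are the usual Adams operations. In particular, $\psi^k(1)=1$, and every vector bundle $F$ satisfies Newton's formula in $K_0(X)_\Q[[t]]$:
$$
\sum_{j\ge0}(-1)^j[\Lambda^jF]\,t^j=\exp\Big(-\sum_{k\ge1}\psi^k[F]\,\frac{t^k}{k}\Big).
$$
\end{enumerate}
\end{thm}

Assume now that $X$ is regular. Taking resolutions identifies $K_0^Z(X)$ with the Grothendieck group of coherent sheaves supported on $Z$. When $Z$ is integral, with generic point $\eta$, let $I_Z\subseteq K_0^Z(X)$ be the subgroup generated by the classes $[\cO_Y]$ of integral closed subschemes $Y\subsetneq Z$. A prime filtration shows that any coherent sheaf $\cF$ supported on $Z$ satisfies
\begin{equation}\label{filtration}
[\cF]\equiv\len(\cF_\eta)\,[\cO_Z]\pmod{I_Z}.
\end{equation}

\begin{lem}[cf.\ \cite{GS87} Proposition 5.3]\label{weight}
If $Z$ is an integral closed subscheme of codimension $c$ in a regular scheme $X$, then $\psi^k[\cO_Z]\equiv k^c[\cO_Z]\pmod{I_Z}$ for all $k\geq 1$.
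\end{lem}

\begin{proof}
By \eqref{filtration}, $I_Z$ is the kernel of the localization map $K_0^Z(X)\to K_0^{\eta}(\Spec\cO_{X,\eta})\cong\Z$. This map commutes with $\psi^k$, and it sends $[\cO_Z]$ to the class of the Koszul complex on a regular system of $c$ parameters. By parts (1) and (3) of Theorem~\ref{GS}, $\psi^k$ multiplies that class by $k^c$.
\end{proof}

\subsection{Vector bundles of small rank}

A bundle of rank $c-1$ cannot account for a cycle of codimension $c$, in the following sense.

\begin{prop}\label{smallrank}
Let $Z$ be an integral closed subscheme of codimension $c\ge1$ in a regular scheme $X$. Suppose
$$
[\cO_Z]=[F]-(c-1)\quad\text{in }K_0(X)
$$
for a vector bundle $F$ of rank $c-1$. Then, in $K_0(X)_\Q$, the class $[\cO_Z]$ is a linear combination of classes $[\cO_Y]$ of integral closed subschemes $Y\subsetneq Z$.
\end{prop}

\begin{proof}
Let $I\subseteq K_0(X)_\Q$ be the span of these classes $[\cO_Y]$. It is an ideal, since tensoring a sheaf with a vector bundle does not enlarge its support. We work in the $\Q$-algebra $K_0(X)_\Q/I$, and we must show that the image $z$ of $[\cO_Z]$ is zero. By \eqref{filtration} and Lemma~\ref{weight}, respectively, we have
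$$
z^2=[F\otimes\cO_Z]-(c-1)[\cO_Z]=0
\qquad\text{and}\qquad
\psi^k[F]=(c-1)+k^cz
$$
in this algebra. Newton's formula therefore reads
$$
\sum_{j\ge0}(-1)^j[\Lambda^jF]\,t^j=(1-t)^{c-1}\Big(1-z\sum_{k\ge1}k^{c-1}t^k\Big).
$$
Since $\Lambda^cF=0$, comparing coefficients of $t^c$ gives
$$
0=z\sum_{j=0}^{c-1}(-1)^j\binom{c-1}{j}(c-j)^{c-1}=(c-1)!\,z,
$$
the sum being the $(c-1)$-st finite difference of the polynomial $x^{c-1}$.
\end{proof}

\begin{rem}
This calculation is the $K$-theoretic counterpart of the classical formula $c_c(\cO_Z)=(-1)^{c-1}(c-1)!\,[Z]$ for smooth varieties (\cite{Ful98} Example 15.3.1), on which Kleiman's method rests.
\end{rem}

\subsection{Generic sections}

Let $(R,\fm)$ be a local ring and $R'=R(T)$. The map $R\to R'$ is flat and local, and $\fm R'$ is the maximal ideal of $R'$. Hence extension of scalars preserves lengths and dimensions of modules, and non-maximal primes of $R'$ contract to non-maximal primes of $R$. Each prime of $R$ extends to a prime of the same height. If $\fP\subset R'$ contracts to $\fq$, then $R'_\fP$ is a localization of $R_\fq[T]$; so if $R$ is regular, or an isolated singularity, then the same is true of $R'$.

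The next lemma is a standard general position argument, with indeterminates serving as the general coefficients.

\begin{lem}\label{generic}
Let $E$ be an $R$-module that is locally free of rank $r$ on the punctured spectrum, and let $1\le c\le r$. There are an extension $R'=R(T)$, an open subset $U$ of the punctured spectrum of $R'$, and an exact sequence of vector bundles
$$
0\to\cO_U^{\,r-c+1}\to(E\otimes_RR')|_U\to F\to0
$$
such that every non-maximal prime $\fP$ of $R'$ outside $U$ satisfies
\begin{equation}\label{drop}
\dim R'/\fP\le\dim R/(\fP\cap R)-c.
\end{equation}
\end{lem}

\begin{proof}
Set $n=r-c+1$. Choose a surjection $R^s\to E$, let $T$ be an $s\times n$ matrix of indeterminates, and let $\phi$ be the composition
$$
(R')^n\xrightarrow{T}(R')^s\to E\otimes_RR'.
$$
Define $U$ to be the set of non-maximal primes $\fP$ for which $\phi\otimes\kappa(\fP)$ is injective. This set is open, and on it $\phi$ is injective with locally free cokernel $F$.

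Suppose $\fP\notin U$ is non-maximal, and set $\fq=\fP\cap R$. The map $\kappa(\fq)^s\to E\otimes_R\kappa(\fq)\cong\kappa(\fq)^r$ is onto. So, after a linear change of variables in the fiber $\kappa(\fq)[T]$, the map $\phi$ is given there by an $r\times n$ matrix of distinct indeterminates. The maximal minors of such a matrix generate an ideal of height $r-n+1=c$ (\cite{BV88} Theorem 2.5), and they vanish at $\fP$. Hence $\height(\fP/\fq R')\ge c$, and
$$
\dim R'/\fP+c\le\dim R'/\fq R'=\dim R/\fq.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm1}]
Set $c=\height\fp$. Since $R$ is Cohen-Macaulay, $c=\dim R-\dim R/\fp\ge\dim N$. If $c=0$ or $\fp=\fm$, then $\fp$ itself satisfies (b), and we take $R'=R$. Assume $c\ge1$ and $\fp\ne\fm$.

Choose an exact sequence
$$
0\to E\to P_{2e-1}\to\cdots\to P_0\to R/\fp\to0
$$
with each $P_i$ free and $2e\ge\dim R$, and set $r=\sum_i(-1)^{i+1}\rank P_i$. Then $[R/\fp]=[E]-r[R]$. The module $E$ is locally free on the punctured spectrum, because that scheme is regular, and its rank is $r$, because $R/\fp$ vanishes at every minimal prime. Adding a free summand to $E$ and $P_{2e-1}$, we may assume $r\ge c$.

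Let $R'$, $U$, and $F$ be given by Lemma~\ref{generic}. The scheme $U$ is regular, and it contains $\fp R'$, since \eqref{drop} fails for this prime. Thus $Z:=V(\fp R')\cap U$ is integral of codimension $c$ in $U$. The bundle $F$ has rank $c-1$, and in $K_0(U)=G_0(U)$ we have
$$
[\cO_Z]=[(E\otimes_RR')|_U]-r=[F]-(c-1).
$$
Set $D=\Spec(R')\setminus U$. Proposition~\ref{smallrank} and the localization sequence
$$
G_0(D)\to G_0(R')\to G_0(U)\to0
$$
show that $[R'/\fp R']$ is a rational combination of classes $[R'/\fP]$ with $\fP\supsetneq\fp R'$ or $\fP\in D$.

Primes of the first kind satisfy (a). To see that those of the second kind satisfy (b), let $\fP\in D$ be non-maximal. By \eqref{drop}, $\dim R'/\fP\le\dim R-c=\dim R/\fp$. If $\fP$ were in the support of $N\otimes_RR'$, then $\fP\cap R$ would be in the support of $N$, and \eqref{drop} would give $\dim R'/\fP\le\dim N-c\le0$, a contradiction. So the closed set $D$ has dimension at most $\dim R/\fp$ and meets $\supp(N\otimes_RR')$ at most in the closed point, as required.
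\end{proof}

\section{Vanishing of the theta pairing}\label{DK}

We now derive Theorem~\ref{introthm2} from Theorem~\ref{introthm1}. Let $Q$, $\fm$, $f$, and $R$ be as in Theorem~\ref{introthm2}, and set $d=\dim Q=\dim R+1$.

\subsection{Supports meeting only at the closed point}

The following case is known. It combines a formula of Hochster \cite{Hoc81} with Serre's vanishing theorem, due in general to Roberts \cite{Rob85} and Gillet-Soul\'e \cite{GS87}. We include the arguments of Hochster and Gillet-Soul\'e.

\begin{prop}\label{proper}
If $M\otimes_RN$ has finite length and $\dim M+\dim N\le\dim R$, then $\theta_R(M,N)=0$.
\end{prop}

\begin{proof}
Set $\chi(M,N)=\sum_i(-1)^i\len\Tor_i^Q(M,N)$. All terms of the change of rings sequence
$$
\cdots\to\Tor_i^Q(M,N)\to\Tor_i^R(M,N)\to\Tor_{i-2}^R(M,N)\to\Tor_{i-1}^Q(M,N)\to\cdots
$$
have finite length. Truncate it at $\Tor^Q_{2i+1}(M,N)=0$ for some $i\gg0$. The alternating sum of lengths telescopes to give $\theta_R(M,N)=\chi(M,N)$.

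We prove $\chi(M,N)=0$ by induction on $\dim M+\dim N$. By additivity, we may assume $M=\cO_Z$ and $N=\cO_W$ for integral closed subschemes $Z,W$ of $\Spec(Q)$ with $Z\cap W=\{\fm\}$. Their codimensions $a,b$ in $\Spec(Q)$ satisfy $a+b>d$. In $K_0^{\fm}(\Spec Q)\cong\Z$, the product $[\cO_Z]\cup[\cO_W]$ equals $\chi(M,N)$, and by induction any product with a factor in $I_Z$ or $I_W$ is zero. Applying Lemma~\ref{weight} to $\{\fm\}$, $Z$, and $W$, we get
$$
2^d\chi(M,N)=\psi^2\big([\cO_Z]\cup[\cO_W]\big)=\psi^2[\cO_Z]\cup\psi^2[\cO_W]=2^{a+b}\chi(M,N).
$$
Hence $\chi(M,N)=0$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{introthm2}]
We argue by induction on $\dim M$, for all $Q$ and $f$ at once. By additivity, we may assume $M=R/\fp$ for a prime $\fp$. The hypersurface $R$ is Cohen-Macaulay, so Theorem~\ref{introthm1} applies. Let $R'=R(T)$ be the extension it provides, and set $N'=N\otimes_RR'$. Then $R'=Q(T)/(f)$ is again an isolated hypersurface singularity, with $\dim R'=\dim R$ and $\dim N'=\dim N$. Since extension of scalars commutes with Tor and preserves lengths,
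$$
\theta_R(R/\fp,N)=\theta_{R'}(R'/\fp R',N').
$$
The right-hand side is a rational combination of numbers $\theta_{R'}(R'/\fP,N')$ with $\fP$ satisfying (a) or (b). In both cases, $\dim R'/\fP+\dim N'\le\dim R'$. The terms of type (a), which do not occur when $\dim M=0$, vanish by induction. The terms of type (b) vanish by Proposition~\ref{proper}.
\end{proof}

\end{document}
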